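\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Bound States of Dipoles in Graphene]{A Short Proof that Dipoles in Graphene Bind Infinitely Many States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cuenin and Siedentop that
the two-dimensional massive Dirac operator with a dipole potential has
infinitely many eigenvalues in its gap. It applies to every coupling
constant and every self-adjoint extension, and shows that the
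eigenvalues accumulate at both edges of the gap.
\end{abstract}

\maketitle

\section{Introduction}

Electrons in gapped graphene are modeled by a massive Dirac operator in
the plane. De Martino et al \cite{DeMartino} predicted that an electric
dipole, however weak, binds infinitely many states in this model; for
the non-relativistic problem see Connolly and Griffiths \cite{CG}. The
prediction was proved by Cuenin and Siedentop \cite[Thm.~3.1]{CS}. (We
refer throughout to the preprint of March 2014.) The rate at which the
eigenvalues accumulate was then found by Rademacher and Siedentop
\cite{RS}, and by Dorsch \cite{Dorsch} in the presence of point charges
of strength less than $1/2$ in the graphene sheet.

These three proofs share a strategy. The square of the Dirac operator is
compared with Schr\"odinger operators, the potential is reduced to its
pure dipole part, and eigenvalues are counted by the min-max principle.
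Binding comes from the negativity of the lowest Mathieu eigenvalue,
which is quoted from the theory of special functions. One must also know
that the spectrum in the gap is discrete. In \cite{CS} this is obtained,
for a distinguished extension and coupling less than $1/2$, from a
resolvent construction and trace ideal estimates.

Our proof rests on two observations. First, since $\Delta|x|=|x|^{-1}$
in the plane, the potential of two opposite charges is exactly the
Laplacian of a \emph{bounded} function $h$. An exponential substitution
trades it for a negative multiple of $|\nabla h|^2$, whose integral
diverges. This replaces the multipole expansion and Mathieu's equation.
Second, we keep the idea of squaring from \cite{CS}, but first shift the
operator to an energy near an edge of the gap. One trial function then
produces spectrum near that edge, and nothing has to be counted. For
discreteness, the resolvent construction is replaced by a Hardy
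inequality that holds for all couplings and involves no boundary
condition.

The tools themselves are classical. The substitution goes back to Jacobi,
see Damanik, Killip, and Simon \cite[Lemma~4.2]{DKS}. That a potential of
indefinite sign acts like an attractive one which is quadratic in it is
a theme of Damanik et al \cite{DHKS} and of \cite[Sect.~2]{DKS}.
Choosing a weight that avoids the indicial roots is the method of
Kondrat'ev \cite{Kondratev}, and partial waves were used to obtain
compactness near a subcritical charge in \cite[Sect.~2]{Dorsch}. No
result of these papers is needed below. We do not address the eigenvalue
moment bounds and the finiteness criterion of \cite{CS}, or the
asymptotics of \cite{RS,Dorsch}.

Our notation is as follows. Fix $m>0$, $\gamma>0$, and
$x_0\in\R^2\setminus\{0\}$, let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli
matrices, and put $\sigma=(\sigma_1,\sigma_2)$. On
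$C_0^\infty(\R^2\setminus\{\pm x_0\},\C^2)$ we consider
\begin{equation}\label{eq:D}
\begin{split}
D&=D_0+\gamma V,\qquad D_0=-\I\sigma\cdot\nabla+m\sigma_3,\\
V(x)&=|x-x_0|^{-1}-|x+x_0|^{-1}.
\end{split}
\end{equation}
The $L^2$-norm is denoted by $\|\cdot\|$. By Fourier transformation, if
$\psi$ and $D_0\psi$ are in $L^2(\R^2,\C^2)$, then $\psi\in H^1$ and
$\|D_0\psi\|^2=\|\nabla\psi\|^2+m^2\|\psi\|^2$.

\section{Self-adjoint extensions and their essential spectrum}

The following inequality will prevent a Weyl sequence from concentrating
at a point charge.

\begin{lemma}\label{lem:hardy}
Let $\nu\in\R$ and $T=-\I\sigma\cdot\nabla+\nu|x|^{-1}$, acting on
$\R^2\setminus\{0\}$. There are $s\in(0,1)$ and $C>0$ such that
\[
\||x|^{-s}\psi\|\leq C\||x|^{1-s}T\psi\|
\]
for all $\psi\in L^2(\R^2,\C^2)\cap H^1_{\rm loc}(\R^2\setminus\{0\},\C^2)$
of bounded support.
\end{lemma}

\begin{proof}
\underline{Step 1:} For $s\in(0,1)$ put
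$\|w\|_s^2:=\int_0^\infty|w(r)|^2r^{1-2s}\rd r$. Let
$w\in L^2(\R_+,r\rd r)$ be locally absolutely continuous and vanish for
large $r$. We claim that
\begin{equation}\label{eq:scalar}
\|w\|_s\leq s^{-1}\|rw'-\lambda w\|_s
\qquad\text{if }\re\lambda\notin(-1,-1+2s).
\end{equation}
Set $k:=rw'-\lambda w$, so that $(r^{-\lambda}w)'=r^{-\lambda-1}k$, and
assume $\|k\|_s<\infty$. If $\re\lambda\geq-1+2s$, we integrate from
infinity. If $\re\lambda\leq-1$, we integrate from zero; there is no
boundary term, because $w\in L^2(\R_+,r\rd r)$ forces
$\liminf_{r\to0}r|w(r)|=0$. This gives, respectively,
\[
w(r)=-\int_1^\infty t^{-\lambda-1}k(tr)\rd t,
\qquad
w(r)=\int_0^1t^{-\lambda-1}k(tr)\rd t.
\]
As $\|k(t\,\cdot)\|_s=t^{s-1}\|k\|_s$, Minkowski's inequality yields
\eqref{eq:scalar}, the constant being $\int_1^\infty t^{-1-s}\rd t$ in
the first case and $\int_0^1t^{s-1}\rd t$ in the second.

\underline{Step 2:} In polar coordinates write
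\[
\psi=\sum_{l\in\Z}
\begin{pmatrix}v_{l,1}(r)\e^{\I l\theta}\\
\I v_{l,2}(r)\e^{\I(l+1)\theta}\end{pmatrix},
\]
and let $f_{l,1},f_{l,2}$ be the corresponding coefficients of $T\psi$.
From $\partial_1\pm\I\partial_2
=\e^{\pm\I\theta}(\partial_r\pm\I r^{-1}\partial_\theta)$ we get
\[
rv_l'-A_lv_l=k_l,\qquad
A_l:=\begin{pmatrix}l&\nu\\-\nu&-l-1\end{pmatrix},\qquad
k_l:=r\begin{pmatrix}-f_{l,2}\\f_{l,1}\end{pmatrix}.
\]
The eigenvalues of $A_l$ are $-\frac12\pm\sqrt{(l+\frac12)^2-\nu^2}$. As
$l$ runs through $\Z$, only finitely many of their real parts lie in
$(-1,1)$. We can therefore fix $s\in(0,1)$ such that none lies in
$(-1,-1+2s)$.

In a suitable orthonormal basis of $\C^2$ the matrix $A_l$ is upper
triangular. Its off-diagonal entry $c$ is then also an entry of
$A_l-A_l^*$, whence $|c|\leq2|\nu|$. The components $w_1,w_2$ of $v_l$
in this basis satisfy, by \eqref{eq:scalar},
\[
\|w_2\|_s\leq s^{-1}\|k_l\|_s,\qquad
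\|w_1\|_s\leq s^{-1}\bigl(\|k_l\|_s+2|\nu|\,\|w_2\|_s\bigr).
\]
Thus $\|v_l\|_s\leq C\|k_l\|_s$ with $C$ independent of $l$. Squaring and
summing over $l$ proves the lemma.
\end{proof}

It takes no extra work to allow any finite, possibly empty, set
$X=\{a_1,\dots,a_N\}\subset\R^2$ of singularities. Let
\begin{equation}\label{eq:W}
W(x)=\sum_{j=1}^N\frac{\nu_j}{|x-a_j|}+W_0(x),
\end{equation}
where $\nu_j\in\R$ and $W_0$ is real, bounded, and tends to zero at
infinity.

\begin{proposition}\label{prop:ess}
If $H$ is a self-adjoint extension of $D_0+W$, defined on
$C_0^\infty(\R^2\setminus X,\C^2)$, then
$\sigma_{\rm ess}(H)\cap(-m,m)=\emptyset$.
\end{proposition}

\begin{proof}
Suppose that $E\in\sigma_{\rm ess}(H)$ and $|E|<m$. By Weyl's criterion
there is an orthonormal sequence $\psi_n\in\dom(H)$ with
$(H-E)\psi_n\to0$. Since $H$ is symmetric, it acts as $D_0+W$ in the
sense of distributions on $\R^2\setminus X$. On this set we thus have
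\begin{equation}\label{eq:cut}
(D_0+W-E)\zeta\psi_n=\zeta(H-E)\psi_n-\I(\sigma\cdot\nabla\zeta)\psi_n
\end{equation}
for every smooth function $\zeta$ that is constant outside a disk. The
right side is bounded in $L^2$, uniformly in $n$. We make three choices
of $\zeta$.

If $\zeta$ vanishes near $X$, then $\zeta W$ is bounded, so
$\zeta\psi_n$ is bounded in $H^1(\R^2,\C^2)$. Since $\psi_n\to0$ weakly,
Rellich's theorem gives $\psi_n\to0$ in $L^2_{\rm loc}(\R^2\setminus X)$.

Next let $\zeta$ have compact support, equal one near $a_j$, and vanish
near the rest of $X$. Then
$(-\I\sigma\cdot\nabla+\nu_j|x-a_j|^{-1})\zeta\psi_n$ is bounded in
$L^2$. By Lemma~\ref{lem:hardy}, so is $|x-a_j|^{-s}\zeta\psi_n$. Hence
$\int_{|x-a_j|<\varepsilon}|\psi_n|^2\leq C\varepsilon^{2s}$ for small
$\varepsilon$, uniformly in $n$, and it follows that $\psi_n\to0$ in
$L^2_{\rm loc}(\R^2)$.

Finally let $\zeta$ vanish near $X$ and equal one outside a disk. The
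function $F:=|\zeta W|+|\nabla\zeta|$ is bounded and tends to zero at
infinity, so $\|F\psi_n\|\to0$. By \eqref{eq:cut},
\[
(m-|E|)\|\zeta\psi_n\|\leq\|(D_0-E)\zeta\psi_n\|
\leq\|\zeta(H-E)\psi_n\|+\|F\psi_n\|\to0.
\]
As also $\|(1-\zeta)\psi_n\|\to0$, this contradicts $\|\psi_n\|=1$.
\end{proof}

\section{Existence of eigenvalues at both edges of the gap}

\begin{theorem}\label{thm:main}
Let $H$ be any self-adjoint extension of the operator $D$ in
\eqref{eq:D}. Then $H$ has infinitely many eigenvalues in $(-m,m)$, and
they accumulate at both $m$ and $-m$.
\end{theorem}

\begin{proof}
\underline{Step 1:} Put $W:=\gamma V$, and fix a sign $\pm$ and
$\delta\in(0,m)$. For real $u\in C_0^\infty(\R^2\setminus\{x_0,-x_0\})$
let $\psi_+:=(u,0)^T$ and $\psi_-:=(0,u)^T$. The two components of
$(H\mp(m-\delta))\psi_\pm$ have moduli $|(W\pm\delta)u|$ and
$|\nabla u|$. Therefore
\begin{equation}\label{eq:q}
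\|(H\mp(m-\delta))\psi_\pm\|^2-\delta^2\|\psi_\pm\|^2
=\int\bigl(|\nabla u|^2+(W^2\pm2\delta W)u^2\bigr)\rd x=:q[u].
\end{equation}
It suffices to find one $u$ with $q[u]<0$. Indeed, by the spectral
theorem, $H$ then has a point of its spectrum at distance less than
$\delta$ from $\pm(m-\delta)$. This point lies in $(-m,m)$, within
$2\delta$ of $\pm m$, and it is an eigenvalue by
Proposition~\ref{prop:ess}. Since $\delta$ and the sign are arbitrary,
the theorem follows.

\underline{Step 2:} Let
\[
h(x):=\gamma\bigl(|x-x_0|-|x+x_0|\bigr),\qquad g:=\pm2\delta h.
\]
Then $|h|\leq2\gamma|x_0|$, and $\Delta h=W$ away from $x_0$ and $-x_0$.
Take $u=\e^g\chi$ with a real cutoff function
$\chi\in C_0^\infty(\R^2\setminus\{x_0,-x_0\})$. Squaring
$\e^g\nabla\chi=\nabla u-u\nabla g$ and integrating the cross term by
parts, we find
\[
\int\e^{2g}|\nabla\chi|^2\rd x
=\int\bigl(|\nabla u|^2+(\Delta g+|\nabla g|^2)u^2\bigr)\rd x.
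\]
Because $\Delta g=\pm2\delta W$, this says that
\begin{equation}\label{eq:jacobi}
q[u]=\int\e^{2g}\bigl(|\nabla\chi|^2+W^2\chi^2\bigr)\rd x
-4\delta^2\int\e^{2g}|\nabla h|^2\chi^2\rd x.
\end{equation}
Note that $\e^{2g}$ lies between two positive constants.

\underline{Step 3:} Pick $\phi\in C_0^\infty(\R^2,[0,1])$ with $\phi=1$
for $|x|\leq1$ and $\phi=0$ for $|x|\geq2$. For $R_0:=2|x_0|$ and
$R>2R_0$ set
\[
\chi(x):=\phi(x/R)-\phi(x/R_0).
\]
Then $0\leq\chi\leq1$, $\chi=0$ for $|x|\leq R_0$, and $\chi=1$ for
$2R_0\leq|x|\leq R$. The Dirichlet integral in the plane is scale
invariant, so $\|\nabla\chi\|\leq2\|\nabla\phi\|$. Moreover,
\[
|W(x)|=\frac{|h(x)|}{|x-x_0|\,|x+x_0|}\leq\frac{8\gamma|x_0|}{|x|^2}
\qquad\text{for }|x|\geq R_0.
\]
Hence the first integral in \eqref{eq:jacobi} stays bounded as
$R\to\infty$.

The second one diverges. On each circle $|x|=r>|x_0|$ the function $h$
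takes both values $\pm2\gamma|x_0|$, namely on the axis of the dipole.
Thus $\int_0^{2\pi}|\partial_\theta h|\rd\theta\geq8\gamma|x_0|$, and the
Schwarz inequality gives
\[
\int|\nabla h|^2\chi^2\rd x
\geq\int_{2R_0}^R\int_0^{2\pi}|\partial_\theta h|^2\rd\theta\,\frac{\rd r}{r}
\geq\frac{(8\gamma|x_0|)^2}{2\pi}\log\frac{R}{2R_0}.
\]
So $q[u]<0$ for large $R$.
\end{proof}

\begin{remark}
Self-adjoint extensions exist for every $\gamma$. After a rotation we may
assume that $x_0$ lies on the second coordinate axis. Then $D$ commutes
with the conjugation $\psi(x_1,x_2)\mapsto\overline{\psi(-x_1,x_2)}$, so
its deficiency indices are equal by von Neumann's theorem
\cite[Thm.~X.3]{ReedSimon}.
\end{remark}

\section{Other charge distributions}

The same argument gives the existence statement for general charges in
\cite[Thm.~5.1]{CS}. Let $\mu$ be a finite signed measure of compact
support in $\R^3$. Its potential in the sheet, its total charge, and its
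dipole moment parallel to the sheet are
\[
W(x):=\int\frac{\rd\mu(y)}{|(x,0)-y|},\qquad
Q:=\mu(\R^3),\qquad p:=\int(y_1,y_2)\rd\mu(y).
\]
We assume that $W$ has the form \eqref{eq:W}. This holds whenever $W$ is
bounded, as in \cite[Sect.~5]{CS}, and remains true when finitely many
point charges of any strength are added.

\begin{theorem}
If $Q\neq0$ or $p\neq0$, then every operator $H$ as in
Proposition~\ref{prop:ess} has infinitely many eigenvalues in $(-m,m)$.
If $Q=0$ and $p\neq0$, they accumulate at both edges.
\end{theorem}

\begin{proof}
Step 1 above applies without change. We use the cutoff $\chi$ of Step 3
with $R_0$ large and fixed. By Taylor's formula,
\[
W(x)=\frac{Q}{|x|}+\frac{p\cdot x}{|x|^3}+O(|x|^{-3}).
\]
If $Q\neq0$, choose the sign so that $\pm Q<0$. Then
$W^2\pm2\delta W\leq-\delta|Q|/|x|$ for large $|x|$, and
$q[\chi]\to-\infty$ as $R\to\infty$.

If $Q=0$, take $h(x):=-p\cdot x/|x|$ in Step 2. This function is bounded,
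takes the values $\pm|p|$ on every circle about the origin, and
satisfies $\Delta h=p\cdot x/|x|^3$. The right side of \eqref{eq:jacobi}
acquires the term $\pm2\delta\int\e^{2g}(W-\Delta h)\chi^2\rd x$, which
is bounded in $R$ because $W-\Delta h=O(|x|^{-3})$. Step 3 again gives
$q[u]\to-\infty$, for either sign.
\end{proof}

\begin{remark}
As in \cite{Dorsch}, only the part of the dipole moment parallel to the
sheet enters, and the hypothesis of \cite[Thm.~5.1]{CS} has to be read in
this way. A density that is odd in $y_3$ can have a nonzero perpendicular
moment, but its potential vanishes on the sheet.
\end{remark}

\end{document}
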